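\documentclass[12pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\bx}{{\bf x}}
\newcommand{\by}{{\bf y}}
\newcommand{\bz}{{\bf z}}
\newcommand{\bp}{{\bf p}}
\newcommand{\bq}{{\bf q}}
\newcommand{\be}{{\bf e}}
\newcommand{\bra}{\langle}
\newcommand{\ket}{\rangle}
\title{Inclusive scattering matrix without particle interpretation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study the existence of the inclusive scattering matrix in algebraic quantum field theory without assuming completeness of scattering states. For a ground state with asymptotic commutativity we prove that Haag--Ruelle operators converge on all vectors of bounded energy if the dimension of space is at least five. In dimensions three and four we prove this under a stability condition. Lorentz invariance and a mass gap are not required. It follows that the inclusive scattering matrix exists, is completely positive and trace preserving, and is given by generalized Green functions on shell. The main new estimate says that in time $t$ an excitation disturbs the ground state only in a volume of order $t^2$, up to an arbitrarily small power, in any dimension. Lattice examples show that the on-shell values can fail to exist for gapped ground states in dimensions one and two, and for stationary states in every dimension.
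\end{abstract}

\section{Introduction}

Our starting point is the question whether inclusive cross-sections can be defined in a theory that has no particle interpretation, or is not known to have one. Schwarz \cite{S1} introduced the inclusive scattering matrix for this situation (see also \cite{S2,S3}). He defined it by on-shell values of generalized Green functions and related it to the probability of finding given outgoing particles together with anything else. The derivation applies out-operators, obtained as limits of Haag--Ruelle operators $B(f,t)$, to in-states. But these limits are constructed only on out-states. When in-states are not combinations of out-states, which is the case the notion was designed for, the existence of the inclusive scattering matrix needs a separate proof.

The same restriction appears elsewhere. Hepp \cite{He} proved the LSZ asymptotic condition on scattering states; see \cite{HPR} for a recent account and \cite{BDN} for Haag--Ruelle theory in spin systems. For massive relativistic theories, Dybalski and G\'erard \cite{DG} and Kruse \cite{Kr} went beyond scattering states: they proved the convergence of certain products of Araki--Haag detectors, and of a single detector essentially below the three-particle threshold. Asymptotic fields on general states are known for massless particles, where Huygens' principle is available \cite{B77}, and in models where the interaction is confined in space or attached to a fixed number of particles \cite{HK,DeG,FGS}. We know of no earlier proof of their existence from general assumptions such as those of \cite{S1}.

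In the present paper we prove the following statements; $d$ is the dimension of space.
\begin{enumerate}
\item For every ground state with asymptotic commutativity and cluster property in $d\ge5$, the operators $B(f,t)$ and $B(f,t)^*$ converge on all vectors of bounded energy. The same holds in $d=3,4$ under a stability condition that we call regularity (Theorem \ref{main}).
\item In these cases the Hilbert space is the tensor product of the Fock space of outgoing particles and a space that describes everything else (Theorem \ref{fock}). The inclusive scattering matrix is a completely positive trace-preserving map and obeys the LSZ formula proposed in \cite{S1}, with no restriction on energies or velocities (Theorem \ref{lsz}).
\item The formula is not valid in full generality. On a lattice, the on-shell values can fail to exist for a gapped ground state in $d=1,2$, and for a stationary state that is not a ground state in any $d$ (Theorem \ref{counter}).
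\end{enumerate}

The difficulty is that an outgoing particle has to escape from the other products of the collision, about which nothing is known. A Lieb--Robinson bound allows them to fill a volume of order $t^d$, which is the whole volume available to the particle. We show that positivity of energy reduces this to essentially $t^2$ (Theorem \ref{vol}). The argument uses the passivity of a ground state \cite{PW} and the double commutator of the $f$-sum rule. Velocity bounds of order $\sqrt E$ at energy $E$ are known for particular Hamiltonians \cite{CLY,OYL}; the volume bound appears to be new. We also use Cook's method and a lemma of Buchholz \cite{B90}. The passage from commutation relations to the tensor product follows \cite{HK,DeG}.

We do not settle the case of non-regular ground states in $d=3,4$, and we do not treat unstable quasiparticles. (Recall that stable quasiparticles in an equilibrium state do not scatter \cite{NRT}.) Our counterexamples have bounded interactions of finite range, but infinite-dimensional state spaces at the sites.

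\section{Algebraic framework}

Space is $\mathbb R^d$ or $\mathbb Z^d$. In the second case $\int d\bx$ is a sum and momenta lie on a torus. We work in the GNS representation of a translation-invariant stationary state $\omega$. Thus $\cA$ is a unital $*$-algebra of bounded operators on a Hilbert space $\cH$ with cyclic unit vector $\Omega$, and $U(\bx,t)=e^{iHt-i{\bf P}\bx}$ is a strongly continuous group that preserves $\Omega$ and $\cA$. We write $A(\bx,t)=U(\bx,t)AU(\bx,t)^*$ and omit an argument equal to zero. Inner products are linear in the second argument, and $C$ denotes constants that may change from line to line.

We assume the strong asymptotic commutativity of \cite{S1} and a weak cluster property: for all $A,A'\in\cA$ and all $n$,
\begin{gather}
\|[A(\bx,t),A']\|\le C_n(1+|t|)^{r_n}(1+|\bx|)^{-n},\label{AC}\\
\omega(A(\bx)A')\to\omega(A)\omega(A')\qquad(\bx\to\infty).\label{CL}
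\end{gather}
We also take $\cA$ to be closed under smearing with Schwartz functions of $\bx$ or $t$, and under the norm derivative $\dot A=i[H,A]$. This can always be arranged by passing to smeared operators, since smearing and multiplication preserve (\ref{AC}). These assumptions hold for a product state of a lattice system with arbitrary on-site terms and bounded interactions of finite range, if the state is stationary and $\cA$ consists of smooth almost local operators. Indeed, the dynamics of such a system exists and obeys a Lieb--Robinson bound \cite{NSY}.

Except in Section 5.2 and the Appendix, {\it $\omega$ is a ground state}, that is, $H\ge0$. Let $P_E$ be the spectral projection of $H$ on $[0,E]$, with $P_E=0$ for $E<0$. Let $\cD=\bigcup_EP_E\cH$ and $\cD_0=\cD\cap\cA\Omega$. Smearing in time shows that every vector of $P_E\cH$ is a limit of vectors of $\cD_0\cap P_{E+1}\cH$. The {\it energy transfer} of $A$ is the support of the Fourier transform of $t\mapsto A(t)$. If it lies in $[m,m']$, then $A$ maps $P_E\cH$ into $P_{E+m'}\cH$ and $A^*$ maps $P_E\cH$ into $P_{E-m}\cH$.

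An operator $J\in\cA$ with $J\Omega=0$ detects deviations from the ground state. We call $\omega$ {\it regular} if there is a number $0\le\kappa<d-2$ such that for every such $J$ and every $E$
\begin{equation}\label{REG}
\int_{|\bx|\le R}\|J(\bx)\psi\|^2d\bx\le CR^\kappa\|\psi\|^2,\qquad\psi\in P_E\cH,\quad R\ge1 .
\end{equation}
This is a stability condition. Note that $\Omega$ is an eigenvector of $H-\lambda\int_{|\bx|\le R}(J^*J)(\bx)d\bx$. If it remains a ground state for some $\lambda>0$ independent of $R$, then (\ref{REG}) holds with $\kappa=0$. It is even enough that this operator be bounded below by $-C\lambda^pR^d$ for small $\lambda$, with some $p>d/(d-2)$: taking $\lambda$ proportional to $R^{-d/p}$ gives $\kappa=d/p$.

For example, let $\Omega$ be a product state of a spin system in $d\ge3$. Let $n(\bx)$ project on the excited states of the site $\bx$, and suppose that $H\ge c\sum_\bx n(\bx)$ with $c>0$. No conservation of particle number is required. Taking partial expectation values outside cubes, we write $J=\sum_rJ_r$, where $J_r$ is supported in the cube $|\by|_\infty\le r$, $J_r\Omega=0$, and $\|J_r\|$ decreases rapidly. Then $J_r^*J_r\le\|J_r\|^2\sum_{|\by|_\infty\le r}n(\by)$, so
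\[
\sum_\bx\|J(\bx)\psi\|^2\le c^{-1}\Big(\sum_r\|J_r\|(2r+1)^{d/2}\Big)^2\bra\psi,H\psi\ket .
\]
Hence $\omega$ is regular.

\section{Particles and good operators}

A particle is given by an open set $\Delta$ of momenta, a smooth dispersion law $\varepsilon$ on $\Delta$, and an isometry $\Phi:L^2(\Delta)\to\cH$ with $U(\bx,t)\Phi(g)=\Phi(e^{i\varepsilon t-i\bp\bx}g)$. We assume that $\varepsilon>m$ for some $m>0$ and that the Hessian of $\varepsilon$ is nondegenerate on $\Delta$. The set $\Delta$ need not contain all momenta, and removing a closed null set from it does not change $L^2(\Delta)$. We write formulas for one type of particle. For several mutually orthogonal types one only has to add an index.

We call $B\in\cA$ {\it good} if $B\Omega=\Phi(\phi)$ with $\phi\in C_c^\infty(\Delta)$ and the energy transfer of $B$ is a compact subset of $[m,\infty)$. {\it We assume that every $\phi\in C_c^\infty(\Delta)$ arises in this way.} This follows from the assumption of \cite{S1} that some $B_0\in\cA$ creates a one-particle state with smooth non-vanishing wave function $\phi_0$. Indeed, smear $B_0$ with a function whose Fourier transform is $\phi/\phi_0$ times a cutoff in energy.

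For $f\in C_c^\infty(\Delta)$ and $A\in\cA$ we put
\[
\tilde f(\bx,t)=\int\frac{d\bp}{(2\pi)^d}f(\bp)e^{i\bp\bx-i\varepsilon(\bp)t},\qquad
A(f,t)=\int\tilde f(\bx,t)A(\bx,t)\,d\bx .
\]
For good $B$ we have $B(f,t)\Omega=\Phi(f\phi)$ and $B(f,t)^*\Omega=0$. The norm $\|\tilde f(\cdot,t)\|_2$ does not depend on $t$. If $\mathcal U$ is a neighborhood of $\nabla\varepsilon({\rm supp}f)$, the method of stationary phase \cite[Appendix 1 to Section XI.3]{RS} gives
\begin{equation}\label{SP}
|\tilde f(\bx,t)|\le C|t|^{-d/2},\qquad
|\tilde f(\bx,t)|\le C_n(|\bx|+|t|)^{-n}\quad\text{for }\bx/t\notin\mathcal U .
\end{equation}

We need the following lemma of Buchholz \cite{B90}, whose proof we recall.

\begin{lemma}\label{buch}
Let $A\in\cA$ have energy transfer in $[m,m']$ and let $c=\int\|[A^*(\bx),A]\|d\bx$. Then for $\psi\in P_E\cH$
\[
\int\|A^*(\bx)\psi\|^2d\bx\le c\,(1+E/m)\|\psi\|^2 .
\]
\end{lemma}

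\begin{proof}
Let $X=\int(AA^*)(\bx)d\bx$, integrated over a fixed ball, and let $q(E)=\|P_EXP_E\|$. For a unit vector $\psi\in P_E\cH$ write
\[
\|X\psi\|^2=\iint\bra A^*(\bx)\psi,A^*(\bx)A(\by)A^*(\by)\psi\ket\,d\bx\,d\by
\]
and interchange $A^*(\bx)$ with $A(\by)$. The commutator contributes at most $c\bra\psi,X\psi\ket$. The other term is at most $\iint\|A^*(\by)A^*(\bx)\psi\|^2\le q(E-m)\bra\psi,X\psi\ket$. Since $\bra\psi,X\psi\ket^2\le\|X\psi\|^2$, we get $q(E)\le c+q(E-m)$. Now iterate and let the ball grow.
\end{proof}

By the Cauchy--Schwarz inequality, $A(f,t)^*P_E$ is then bounded uniformly in $t$. Since $A(f,t)P_E=P_{E+m'}A(f,t)P_E$, we have
\begin{equation}\label{UB}
\sup_t\big(\|A(f,t)P_E\|+\|A(f,t)^*P_E\|\big)<\infty .
\end{equation}

\section{Scattering}

\subsection{In- and out-operators}

\begin{theorem}\label{main}
Let $\omega$ be a ground state. Assume that $d\ge5$ or that $\omega$ is regular. Then for every good $B$, every $f\in C_c^\infty(\Delta)$ and every $\Psi\in\cD$ the limits
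\[
a^+_{out}(f\phi)\Psi=\lim_{t\to+\infty}B(f,t)\Psi,\qquad
a_{out}(f\phi)\Psi=\lim_{t\to+\infty}B(f,t)^*\Psi
\]
exist in norm. They depend on $B$ and $f$ only through $f\phi$, and on $\cD$ they obey
\begin{equation}\label{CCR}
[a_{out}(g),a^+_{out}(g')]=\bra g,g'\ket,\qquad[a^+_{out}(g),a^+_{out}(g')]=0 .
\end{equation}
The same is true for $t\to-\infty$; these limits are denoted $a_{in}^+$ and $a_{in}$.
\end{theorem}

In our convention $a_{out}(g)$ is antilinear in $g$. The proof occupies the next three subsections.

\subsection{The volume of an excitation}

The estimate of this subsection uses only (\ref{AC}) and $H\ge0$.

\begin{theorem}\label{vol}
Let $J\in\cA$, $J\Omega=0$, $\Psi\in\cD_0$ and $\alpha>0$. Then for all $R\ge1$ and all $t$
\begin{equation}\label{VOL}
\int_{|\bx|\le R}\|J(\bx,t)\Psi\|^2d\bx\le CR^\alpha(1+t^2).
\end{equation}
\end{theorem}

We derive it from the following lemma.

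\begin{lemma}\label{speed}
Let $N$ be a bounded self-adjoint operator with norm derivative $\dot N$, and suppose that $i[\dot N,N]\le aN+b$ for real numbers $a,b$. Let $\Psi\in\cD$ be a unit vector, $E=\bra\Psi,H\Psi\ket$ and $n(t)=\bra\Psi,N(t)\Psi\ket$. Then
\[
\dot n(t)^2\le2E\,(a\,n(t)+b).
\]
\end{lemma}

\begin{proof}
The operator $e^{i\theta N}$ also has a norm derivative, so it preserves the domain of $H$. Put $\psi_\theta=e^{i\theta N}e^{-iHt}\Psi$ and $h(\theta)=\bra\psi_\theta,H\psi_\theta\ket$. Then $h(0)=E$, $h'(0)=\dot n(t)$, and
\[
h''(\theta)=\bra\psi_\theta,i[\dot N,N]\psi_\theta\ket\le a\,n(t)+b,
\]
because the expectation value of $N$ in $\psi_\theta$ does not depend on $\theta$. Since $H\ge0$,
\[
0\le h(\theta)\le E+\theta\dot n(t)+\tfrac12\theta^2(a\,n(t)+b)
\]
for all real $\theta$. This gives the claim.
\end{proof}

To apply the lemma we need a detector whose time derivative is bounded by the detector itself. Let
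\[
K=J^*J+\dot J^*\dot J,\qquad M=\int e^{-|s|}K(s)\,ds .
\]
Then $M\ge0$ and $M\Omega=0$. Moreover $\dot M=\int{\rm sgn}(s)e^{-|s|}K(s)ds$, so $-M\le\dot M\le M$. For any vector $\psi$ the function $u(s)=\|J(s)\psi\|^2$ obeys $u(0)=\int_0^\infty e^{-s}(u-u')ds$, and both $u(s)$ and $|u'(s)|$ are at most $\bra\psi,K(s)\psi\ket$. Therefore $J^*J\le2M$.

Now put
\[
\delta=R^{-2d},\qquad Q=M(M+\delta)^{-1}=1-\delta(M+\delta)^{-1}.
\]
We have $0\le Q\le1$, $Q\Omega=0$, and
\begin{equation}\label{JQ}
J^*J\le2(\|M\|+1)Q,\qquad\|J(1-Q)\|\le\sqrt\delta .
\end{equation}
The second inequality follows from $2\delta^2M(M+\delta)^{-2}\le\delta$. We prove that
\begin{equation}\label{VQ}
\int_{|\bx|\le R}\bra\Psi,Q(\bx,t)\Psi\ket\,d\bx\le CR^\alpha(1+t^2).
\end{equation}
Together with (\ref{JQ}) this implies (\ref{VOL}).

Since $\dot Q=\delta(M+\delta)^{-1}\dot M(M+\delta)^{-1}$, we have $-Q\le\dot Q\le Q$. Hence $\|\dot Q\psi\|^2$, like $\|Q\psi\|^2$, is at most $\bra\psi,Q\psi\ket$. It follows that for all $\bx,\by$
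\begin{equation}\label{near}
i[\dot Q(\bx),Q(\by)]\le Q(\bx)+Q(\by).
\end{equation}
By (\ref{AC}), the commutators of $M(\bx)$ with $M$, with $\dot M$ and with any element of $\cA$ decrease rapidly in $\bx$. Using the identity $[Q,X]=\delta(M+\delta)^{-1}[M,X](M+\delta)^{-1}$ and the analogous identity for each resolvent in $\dot Q$, we obtain
\begin{equation}\label{far}
\|[\dot Q(\bx),Q(\by)]\|\le C_n\delta^{-3}|\bx-\by|^{-n},\qquad
\|[Q(\bx),A]\|\le C_n\delta^{-1}|\bx|^{-n}
\end{equation}
for $A\in\cA$, with constants independent of $R$.

Take $N=\int_{|\bx|\le R}Q(\bx)d\bx$ and $\ell=R^{\alpha/d}$. In the double integral for $i[\dot N,N]$ we use (\ref{near}) when $|\bx-\by|\le\ell$ and (\ref{far}) otherwise. This gives
\[
i[\dot N,N]\le C\ell^dN+C_nR^{7d}\ell^{d-n}.
\]
For large $n$ the last term is bounded in $R$. So Lemma \ref{speed} applies with $a=CR^\alpha$ and a constant $b>0$. We may assume $\|\Psi\|=1$. The lemma says that $\sqrt{an(t)+b}$ has derivative at most $a\sqrt{E/2}$ in absolute value, whence
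\[
n(t)\le2n(0)+b/a+aEt^2 .
\]
Finally $\Psi=A\Omega$ with $A\in\cA$, so $Q(\bx)\Psi=[Q(\bx),A]\Omega$. Using $Q\le1$ for $|\bx|\le\ell$ and (\ref{far}) elsewhere, we find $n(0)\le CR^\alpha$. This proves (\ref{VQ}) and Theorem \ref{vol}.

\subsection{The existence of the limits}

\begin{lemma}\label{key}
Let $J\in\cA$ have energy transfer in $[m,m']$ and let $J\Omega=0$. Let $f\in C_c^\infty(\Delta)$, $\alpha>0$ and $|t|\ge1$.

(a) For every $\Psi\in\cD_0$ we have $\|J(f,t)\Psi\|+\|J(f,t)^*\Psi\|\le C|t|^{1-d/2+\alpha}$.

(b) If $\omega$ is regular, then $\|J(f,t)P_E\|+\|J(f,t)^*P_E\|\le C|t|^{(\kappa-d)/2+\alpha}$.
\end{lemma}

\begin{proof}
Let $R=c|t|$, where $c>1$ exceeds $|\nabla\varepsilon|$ on ${\rm supp}f$. By (\ref{SP}) we may replace $J(f,t)$ by
\[
Y=\int_{|\bx|\le R}\tilde f(\bx,t)J(\bx,t)\,d\bx .
\]
Let $\psi\in P_E\cH$ be a unit vector. In the double integral for $\bra\psi,[Y^*,Y]\psi\ket$ we use (\ref{AC}) when $|\bx-\by|>R^{\alpha/d}$. For the other pairs we use
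\[
|\bra\psi,[J^*(\bx,t),J(\by,t)]\psi\ket|\le\|J(\bx,t)\psi\|\|J(\by,t)\psi\|+\|J^*(\bx,t)\psi\|\|J^*(\by,t)\psi\| .
\]
Lemma \ref{buch} controls the terms with $J^*$. Together with (\ref{SP}) this gives
\begin{equation}\label{YY}
\big|\,\|Y\psi\|^2-\|Y^*\psi\|^2\big|\le C|t|^{\alpha-d}\Big(1+\int_{|\bx|\le R}\|J(\bx,t)\psi\|^2d\bx\Big).
\end{equation}

(a) Let $\Psi\in P_E\cH$, so that $Y\Psi\in P_{E+m'}\cH$. Take a unit vector $\xi$ in the latter space and write $J=JQ+J(1-Q)$. By (\ref{SP}) and (\ref{JQ}),
\[
|\bra\xi,Y\Psi\ket|\le C|t|^{-d/2}\Big[\Big(\int\|J^*(\bx,t)\xi\|^2d\bx\Big)^{1/2}\Big(\int_{|\bx|\le R}\|Q(\bx,t)\Psi\|^2d\bx\Big)^{1/2}+R^d\sqrt\delta\Big].
\]
The first integral is bounded by Lemma \ref{buch}, uniformly in $\xi$. The second is estimated by (\ref{VQ}), and $R^d\sqrt\delta=1$. This proves the bound for $Y\Psi$. The bound for $Y^*\Psi$ follows from (\ref{YY}) and (\ref{VOL}).

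(b) Let $y(E)=\|YP_E\|$. Then $\|Y^*P_E\|=\|P_{E-m}Y^*P_E\|\le y(E-m)$. By (\ref{YY}) and (\ref{REG}), applied to $e^{-iHt}\psi$,
\[
y(E)^2\le y(E-m)^2+C|t|^{\kappa-d+\alpha}.
\]
Since $y(E)=0$ for $E<0$, finitely many steps prove the claim.
\end{proof}

Now let $B$ be good, and choose $\chi\in C_c^\infty(\Delta)$ equal to $1$ on ${\rm supp}f$. Let $J$ be the operator
\[
J=\int\big(\tilde\chi(\by,0)\dot B(\by)-i\,\widetilde{\varepsilon\chi}(\by,0)B(\by)\big)d\by .
\]
It has energy transfer in a compact subset of $[m,\infty)$, and
\[
J\Omega=\Phi(i\varepsilon\chi\phi-i\varepsilon\chi\phi)=0,\qquad\frac d{dt}B(f,t)=J(f,t).
\]
For small $\alpha$ the bound of Lemma \ref{key}(a) is integrable if $d\ge5$, and the bound (b) is integrable because $\kappa<d-2$. Hence $B(f,t)\Psi$ and $B(f,t)^*\Psi$ converge for $\Psi\in\cD_0$. By (\ref{UB}) they converge for all $\Psi\in\cD$.

Suppose that $f_1\phi_1=f_2\phi_2$ for two good operators $B_1,B_2$. Then $J=B_1(f_1,0)-B_2(f_2,0)$ annihilates $\Omega$. If $\chi=1$ on the supports of $f_1$ and $f_2$, then $J(\chi,t)=B_1(f_1,t)-B_2(f_2,t)$. By Lemma \ref{key} the two limits coincide.

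The limits preserve $\cD$, and $a_{out}(g)$ lowers the energy by at least $m$. By (\ref{UB}), {\it a product of operators $B_i(f_i,t_i)$ and their adjoints converges on $\cD$ to the product of the limits, however the $t_i$ tend to $\pm\infty$.} From $U(\bx,s)B(f,t)U(\bx,s)^*=B(e^{i\varepsilon s-i\bp\bx}f,t+s)$ we get
\begin{equation}\label{COV}
U(\bx,s)\,a^+_{out}(g)\,U(\bx,s)^*=a^+_{out}(e^{i\varepsilon s-i\bp\bx}g).
\end{equation}

\subsection{Commutation relations}

Under the assumptions of Theorem \ref{main} we have $d\ge3$. Let $\Psi\in\cD_0$ be a unit vector and $A\in\cA$. Let $F_t$ be functions with $\|F_t\|_1\le C$ and $\|F_t\|_\infty\le C|t|^{-d}$. We claim that
\begin{equation}\label{AV}
\int F_t(\bx)\big(\bra\Psi,A(\bx,t)\Psi\ket-\omega(A)\big)d\bx\to0\qquad(t\to\pm\infty).
\end{equation}
We may take $F_t$ real and $A$ self-adjoint. For fixed $t$ let $N=\int F_t(\bx)A(\bx)d\bx$. By (\ref{AC}), $\|[\dot N,N]\|\le C\|F_t\|_2^2\le C|t|^{-d}$. Lemma \ref{speed} with $a=0$ then gives $|n(t)-n(0)|\le C|t|^{1-d/2}$, which tends to zero. So we may replace $A(\bx,t)$ by $A(\bx)$ in (\ref{AV}). But $\bra\Psi,A(\bx)\Psi\ket\to\omega(A)$ as $\bx\to\infty$ by (\ref{AC}) and (\ref{CL}), and the claim follows.

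For good operators $B_1,B_2$ put $A_\bz=[B_1^*,B_2(\bz)]$. Then
\[
[B_1(f_1,t)^*,B_2(f_2,t)]=\int d\bz\int d\bx\;\overline{\tilde f_1(\bx,t)}\,\tilde f_2(\bx+\bz,t)\,A_\bz(\bx,t).
\]
The norm of $A_\bz$ is integrable in $\bz$, and (\ref{AV}) applies to the inner integral. By dominated convergence, the expectation value of this commutator in $\Psi$ has the same limit as its expectation value in $\Omega$. The latter equals $\bra f_1\phi_1,f_2\phi_2\ket$. The same argument applies to $[B_1(f_1,t),B_2(f_2,t)]$, whose expectation value in $\Omega$ is zero. Polarization and density give (\ref{CCR}). Theorem \ref{main} is proved.

\subsection{Extended M\o ller matrices are unitary}

Let $\cH_{as}$ be the Fock space over $L^2(\Delta)$, with vacuum $|0\ket$ and operators $a^+(g),a(g)$. Let $\cK_+$ be the closure of the space of vectors $\xi\in\cD$ annihilated by all $a_{out}(g)$. Define $\cK_-$ in the same way using $a_{in}(g)$. Both spaces contain $\Omega$ and are invariant under translations.

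\begin{theorem}\label{fock}
Under the assumptions of Theorem \ref{main}, the formula
\[
W_+\big(a^+(g_1)\cdots a^+(g_n)|0\ket\otimes\xi\big)=a^+_{out}(g_1)\cdots a^+_{out}(g_n)\xi
\]
defines a unitary operator $W_+:\cH_{as}\otimes\cK_+\to\cH$ that intertwines translations. The in-operators define a unitary operator $W_-:\cH_{as}\otimes\cK_-\to\cH$ in the same way.
\end{theorem}

\begin{proof}
By (\ref{CCR}) the operator $W_+$ is isometric, and by (\ref{COV}) it intertwines translations. Hence the orthogonal complement of its image is invariant under the projections $P_E$. If this complement is nonzero, it contains a nonzero vector of $\cD$. The operators $a_{out}(g)$ preserve its intersection with $\cD$, and each of them lowers the energy by at least $m$. After applying a finite number of them we reach a nonzero vector of the complement that is annihilated by all $a_{out}(g)$. This vector lies in $\cK_+$, which is contained in the image of $W_+$. This is a contradiction.
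\end{proof}

The usual M\o ller matrices are $S_\pm\psi=W_\pm(\psi\otimes\Omega)$. The theory has a particle interpretation exactly when $\cK_+=\cK_-=\mathbb C\Omega$. In general $S=S_+^*S_-$ is only a contraction, but $W_+^*W_-$ is always unitary. The space $\cK_+$ gives a precise meaning to the unspecified products of an inclusive process.

\section{Inclusive scattering matrix and generalized Green functions}

\subsection{Inclusive LSZ formula}

For a trace class operator $\varrho$ on $\cH_{as}$ we define the {\it inclusive scattering matrix} by
\begin{equation}\label{ISM}
\cS(\varrho)={\rm Tr}_{\cK_+}\big(W_+^*S_-\varrho S_-^*W_+\big).
\end{equation}
Since $W_+^*S_-$ is an isometry, $\cS$ is completely positive and preserves the trace. If the theory has a particle interpretation, then $\cS(\varrho)=S\varrho S^*$.

Let $B$ be a good operator with $\phi=1$ on the supports of all test functions below, and put
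\[
X=T\big(B(f_1,t_1)^*\cdots B(f_l,t_l)^*\,B(g_1,\tau_1)\cdots B(g_n,\tau_n)\big),
\]
where $T$ is the chronological product. Let $X'$ be a second product of this kind, with primed test functions and times. The function
\[
G=\omega(X'^*X)
\]
is the generalized Green function of \cite{S1} in the $(\bp,t)$-representation, multiplied by free phase factors and integrated with wave packets.

Its on-shell value can be understood in two ways. The first is the limit as $t_i,t_i'\to+\infty$ and $\tau_j,\tau_j'\to-\infty$. The second is the {\it residue}. To define it, integrate $G$ in each time variable $s$ over the corresponding half-line with the weight $\eta_se^{-\eta_s|s|}$, and let all $\eta_s$ tend to zero independently. This amounts to taking the one-sided Fourier transforms at energies $\varepsilon(\bp)\pm i\eta_s$ and multiplying by the distances $\eta_s$ to the shell. If $G$ is bounded and has a limit, then it has a residue equal to this limit.

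\begin{theorem}\label{lsz}
Under the assumptions of Theorem \ref{main}, the limit and the residue of $G$ exist for all test functions in $C_c^\infty(\Delta)$. Both are equal to
\begin{equation}\label{LSZ}
{\rm Tr}\big[\cS(|\psi\ket\bra\psi'|)\;a^+(f'_1)\cdots a^+(f'_{l'})\,a(f_1)\cdots a(f_l)\big],
\end{equation}
where $\psi=a^+(g_1)\cdots a^+(g_n)|0\ket$ and $\psi'=a^+(g'_1)\cdots a^+(g'_{n'})|0\ket$.
\end{theorem}

\begin{proof}
By (\ref{UB}) the function $G$ is bounded. When $t_i>0>\tau_j$, the chronological product puts the factors $B(f_i,t_i)^*$ to the left of the factors $B(g_j,\tau_j)$. There are finitely many orderings within the two groups. For each of them the product converges by Section 4.3, and by (\ref{CCR}) the limit does not depend on the ordering. Thus
\[
X\Omega\to a_{out}(f_1)\cdots a_{out}(f_l)S_-\psi ,
\]
and similarly for $X'\Omega$. Since $a_{out}(f)=W_+(a(f)\otimes1)W_+^*$, the inner product of the two limits is (\ref{LSZ}).
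\end{proof}

If $\varrho$ is a density matrix of energy at most $E$, then $\cS(\varrho)$ is a density matrix with at most $E/m$ particles. Its reduced $l$-particle density matrices are therefore of trace class. Hence the inclusive momentum distribution
\[
{\rm Tr}\big[\cS(\varrho)\,a^+(\bp_1)\cdots a^+(\bp_l)a(\bp_l)\cdots a(\bp_1)\big],
\]
from which inclusive cross-sections are obtained, is a nonnegative integrable function. By Theorem \ref{lsz} it is determined by the generalized Green functions on shell.

\subsection{Green functions without on-shell values}

\begin{theorem}\label{counter}
There are lattice theories satisfying (\ref{AC}), (\ref{CL}) and the assumptions of Section 3 in which, for three incoming particles with disjoint velocity supports and one observed outgoing particle, $G$ has neither a limit nor a residue. Such a theory exists

(a) for $d=1,2$, with $\omega$ a gapped product ground state and with one-particle bands isolated from the rest of the spectrum;

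(b) for every $d$, with $\omega$ a stationary product state that is not a ground state.
\end{theorem}

In these theories two particles collide and start a process that builds walls at larger and larger distances. The third particle passes through each wall without reflection but changes sign, as when it crosses an Aharonov--Bohm string.

Each site carries three spins $1/2$, whose raising operators $b^+,c_1^+,c_2^+$ create hard-core particles. It also carries a register with state space $\mathbb C|\varnothing\ket\oplus\bigoplus_{\bz\in\mathbb Z^d}\mathfrak r_\bz$. A register in the state $|\varnothing\ket$ is called empty, and a register with state in $\mathfrak r_\bz$ is said to have label $\bz$. In $\Omega$ there are no particles and all registers are empty. For $k\ge1$ put
\[
R_k=2^{k^2},\qquad\Sigma_k=\{\bz:\ z_1=|\bz|_\infty=R_k\}.
\]
The Hamiltonian is
\[
H=H_{reg}+H_{hop}+\lambda(Z+Z^*),\qquad Z=\sum_\bx T_\bx\,|o\ket\bra\varnothing|_\bx\,c_{1\bx}c_{2\bx}.
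\]
In $H_{hop}$ each particle has a large on-site energy $\mu$ and hopping amplitude $-1$ between nearest neighbors. There is one exception: the amplitude for $b$ on the bond $(\by,\by+\be_1)$ is $+1$ if the register at $\by$ has a label in $\bigcup_{k\ge k_0}\Sigma_k$. The parameters $\lambda$ and $k_0$ are chosen below.

The register Hamiltonian $H_{reg}$, which annihilates $\Omega$, the unit vector $o\in\mathfrak r_0$ and the local projections $T_\bx$ are constructed in the Appendix for both cases of the theorem. We use only the existence of a solution $\varphi_t=e^{-iH_{reg}t}\varphi$, containing no particles, with the following properties.
\begin{itemize}
\item[(i)] For $t\to+\infty$, up to a vector of norm $O(t^{-\infty})$, every nonempty site $\bx$ has label $\bx$, and all sites of the walls $\Sigma_k$ with $R_k\le t/10$ are nonempty.
\item[(ii)] $Z^*\varphi_t=u(t)\,c_{1,0}^+c_{2,0}^+\Omega$, where $u(t)=\int\rho(\nu)e^{-i\nu t}d\nu$ with a Schwartz function $\rho\ge0$ such that $\rho(2\mu)>0$.
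\end{itemize}

All three particles have the dispersion law $\varepsilon=\mu-2\sum_i\cos p_i$. Let $\Delta$ be the set where its Hessian is nondegenerate. Take bump functions $g_1,g_2\ge0$ concentrated near $(\frac\pi3,\dots,\frac\pi3)$ and $-(\frac{2\pi}3,\dots,\frac{2\pi}3)$. At these points the energies add up to $2\mu$ and the velocities are opposite. Take $f\ne0$ with velocities in
\[
\mathcal U=\{{\bf v}:\ \tfrac1{20}<v_1<\tfrac1{10},\ |v_i|<\tfrac1{40}\text{ for }i>1\}.
\]
We write $f_t=\tilde f(\cdot,t)$, and $\psi_t=\tilde g_1(\cdot,t)\otimes\tilde g_2(\cdot,t)$ for the freely moving pair $c_1,c_2$.

{\it The collision.} Let $h$ be the restriction of $H$ to the subspace $\cH_0$ of states without $b$. The norms of $Z\psi_t$ and $Z^*\varphi_t$ decrease rapidly in $t$, by (\ref{SP}) and (ii). Hence the limits
\[
\psi_\pm=\lim_{t\to\pm\infty}e^{iht}\psi_t,\qquad\varphi_+=\lim_{t\to+\infty}e^{iht}\varphi_t
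\]
exist, and $\|e^{-iht}\varphi_+-\varphi_t\|\le C\lambda$ for all $t$. Since $\varphi_t\perp\psi_t$, we have $\varphi_+\perp\psi_+$. Therefore
\begin{align*}
\bra\varphi_+,\psi_-\ket&=-i\lambda\int\bra e^{-iht}\varphi_+,Z\psi_t\ket\,dt\\
&=-i\lambda(2\pi)^{1-2d}\iint\rho(\varepsilon(\bp)+\varepsilon(\bq))g_1(\bp)g_2(\bq)\,d\bp\,d\bq+O(\lambda^2).
\end{align*}
The double integral is positive. We fix $0<\lambda<1$ so small that $\bra\varphi_+,\psi_-\ket\ne0$. Nothing so far depends on $k_0$.

{\it The third particle.} On the invariant subspace $\ell^2(\mathbb Z^d)\otimes\cH_0$ of states with one particle $b$ we have $H=h_b+h+V$. Here $h_b$ is the free Hamiltonian of $b$, and $V$ describes the reversed hopping amplitudes. The operator $V$ is bounded uniformly in $k_0$ and tends to zero strongly as $k_0\to\infty$. Let $\sigma$ be multiplication by
\[
\sigma(\bx)=(-1)^{\#\{k\ge k_0:\ R_k<x_1\}},
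\]
where $\bx$ is the position of $b$. We claim that the limits
\[
\Psi=\lim_{t\to-\infty}e^{iHt}(f_t\otimes\psi_t),\qquad
\Xi=\lim_{t\to+\infty}e^{iHt}(\sigma f_t\otimes\varphi_t)
\]
exist uniformly in $k_0$.

For $\Psi$ this is clear, since $V$ vanishes when the registers are empty. For $\Xi$, the time derivative contains a term with $Z^*\varphi_t$ and a term with $((h_b+V)\sigma-\sigma h_b)(f_t\otimes\varphi_t)$. The latter receives no contribution from a bond $(\by,\by+\be_1)$ whose amplitude is reversed exactly when $\sigma(\by)\ne\sigma(\by+\be_1)$, that is, when $y_1=R_k$ for some $k\ge k_0$. Up to $O(t^{-\infty})$ we may assume that $\bx/t\in\mathcal U$ and that the registers are as in (i). Let $\by=\bx$ or $\by=\bx-\be_1$. If $y_1=R_k$, then $R_k<t/10$ and $|y_i|<x_1/2\le R_k$ for $i>1$. So $\by$ lies on a completed wall, and for $k\ge k_0$ the amplitude is reversed. If $y_1$ is not one of the numbers $R_k$ with $k\ge k_0$, the amplitude is not reversed. Thus the derivative is $O(t^{-\infty})$ uniformly in $k_0$, and the claim follows.

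We may therefore let $k_0\to\infty$ at fixed $t$, and find $\Psi\to f_0\otimes\psi_-$ and $\Xi\to f_0\otimes\varphi_+$. We fix $k_0$ so large that $\bra\Xi,\Psi\ket\ne0$.

{\it The Green function.} We first form Haag--Ruelle operators directly from $b^+,c_1^+,c_2^+$. On the states that occur they are uniformly bounded. The product of $b^+(f,\tau_1)$, $c_1^+(g_1,\tau_2)$ and $c_2^+(g_2,\tau_3)$, taken in any order and applied to $\Omega$, tends to $\Psi$ as all $\tau_j\to-\infty$. Indeed, the first two particles to be created either move freely or, if they are $c_1$ and $c_2$, form a state that tends to $\psi_-$.

For $30R_k<t<10R_{k+1}$ and $k\ge k_0$, the function $\sigma$ equals $(-1)^{k-k_0+1}$ on $t\,\mathcal U$. For such $t$, as $k\to\infty$,
\[
b^+(f,t)\varphi_+=e^{iHt}(f_t\otimes\varphi_t)+o(1)=(-1)^{k-k_0+1}\,\Xi+o(1).
\]
Let $\xi_\eta=\eta\int_0^\infty e^{-\eta t}\,b^+(f,t)^*\Psi\,dt$. For $\eta=\eta_k=(R_kR_{k+1})^{-1/2}$ the weight concentrates on the above interval. Hence
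\[
\bra\varphi_+,\xi_{\eta_k}\ket=(-1)^{k-k_0+1}\bra\Xi,\Psi\ket+o(1),
\]
and $\xi_\eta$ does not converge.

Consider $G$ with these three incoming particles and one outgoing particle $b$, with the same wave packets in $X$ and $X'$. If it had a residue, then $\bra\xi_{\eta'},\xi_\eta\ket$ would converge as $\eta,\eta'\to0$ independently. Then $\xi_\eta$ would be a Cauchy family, which is false. Since $G$ is bounded, it has no limit either.

To obtain good operators in the sense of Section 3, replace $b^+$ by $\int\zeta(s)b^+(s)ds$, where the Fourier transform of $\zeta$ has compact support in $(m,\infty)$ and equals $1$ on the band. Do the same for $c_1^+$ and $c_2^+$, and add momentum cutoffs equal to $1$ on the supports of the wave packets. Then $b^+(f,t)$ is replaced by $\int\zeta(s)\,b^+(e^{i\varepsilon s}f,t+s)ds$. The vectors $\Psi$ and $\Xi$ are linear and continuous in each wave packet. By dominated convergence, none of the limits above changes. This proves Theorem \ref{counter}, given the constructions of the Appendix.

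\section*{Appendix}

We construct the registers. The first construction is a clock Hamiltonian in the sense of Feynman \cite{Fe}. The second uses continuous clock variables, as in Howland's treatment of time-dependent Hamiltonians \cite{Ho}.

{\bf A gapped ground state, $d=1,2$.} Choose a self-avoiding path $\gamma(0)=0,\gamma(1),\dots$, with steps of length $1$ in the norm $|\cdot|_\infty$, that covers $\Sigma_k$ in its first $5R_k$ steps. For $d=1$ take $\gamma(n)=n$. For $d=2$ go diagonally to an end of $\Sigma_1$, along $\Sigma_1$, diagonally to the nearer end of $\Sigma_2$, and so on. The wall $\Sigma_k$ is then completed after $R_k+2\sum_{j\le k}R_j\le5R_k$ steps.

Let $\mathfrak r_\bz=\mathbb C$ for $\bz$ on the path and $\mathfrak r_\bz=0$ otherwise, and let $o$ span $\mathfrak r_0$. The successor of a site $\bx$ with label $\gamma(n)$ is the site $\bx+\gamma(n+1)-\gamma(n)$. We call $\bx$ a {\it tip} if its successor does not have the label $\gamma(n+1)$. Let $T_\bx$ project on configurations in which $\bx$ is a tip. Let $D_\bx$ write the label $\gamma(n+1)$ into the successor of $\bx$, provided that the successor is empty and becomes a tip; on all other configurations $D_\bx$ is zero. Put
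\[
H_{reg}=\sum_\bx\big(2\mu T_\bx-D_\bx-D_\bx^*\big).
\]

Let $\mathcal N$ be the number of particles plus twice the number of tips. It commutes with $H$. Every finite nonempty configuration of registers has a tip, so $\mathcal N$ vanishes only on multiples of $\Omega$. Each self-adjoint local term of $H-\mu\mathcal N$ annihilates all states with no particle or tip nearby. Hence
\[
(\mu-C)\mathcal N\le H\le(\mu+C)\mathcal N
\]
with $C$ independent of $\mu$, $k_0$ and $0\le\lambda\le1$. For $\mu>3C$ the vector $\Omega$ is a gapped ground state, and the one-particle bands, which form the sector $\mathcal N=1$, are isolated.

Let $|n\ket$ be the configuration in which the sites $\gamma(0),\dots,\gamma(n)$ carry their own positions as labels and all other sites are empty. Then $H_{reg}|n\ket=2\mu|n\ket-|n+1\ket-|n-1\ket$, with $|-1\ket=0$. Take
\[
\varphi_t=\sum_{n\ge0}|n\ket\int_0^\pi w(q)\sin((n+1)q)\,e^{-i(2\mu-2\cos q)t}dq ,
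\]
where $w\ge0$ is smooth, $w(\pi/2)>0$, and $2\sin q>3/2$ on ${\rm supp}\,w$. Integration by parts shows that the components with $n\le t$ are $O(t^{-\infty})$. This gives (i). The operator $Z^*$ acts only on $|0\ket$, which gives (ii) with $\rho(2\mu-2\cos q)=w(q)/2$.

With a straight path and $\lambda=0$ this model makes sense in any dimension, and the number of nonempty sites in $\varphi_t$ grows linearly. So the power of $t$ in Theorem \ref{vol} cannot be made smaller than $1$, and for $d=3$ a gap does not imply regularity.

{\bf A stationary state, any $d$.} Let $\mathfrak r_\bz=L^2(\mathbb R,ds)$ for every $\bz$, with on-site Hamiltonian $-i\partial_s$, and let $T_\bx=1$. We regard $s$ as the reading of a clock. For each $\bz\ne0$ choose a parent $\bz^-$ with $|\bz-\bz^-|_\infty=1$ and $|\bz^-|_\infty=|\bz|_\infty-1$. Choose a normalized function $\chi\in C_c^\infty(-2,-1)$ whose Fourier transform does not vanish at $2\mu$, and let $o=\chi\in\mathfrak r_0$. Choose a smooth function $\vartheta$ equal to $0$ near $(-\infty,0]$ and to $\pi/2$ near $[1,\infty)$.

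The interaction in $H_{reg}$ is defined as follows. A register at $\bx$ with label $\bz^-$ and reading $s$ acts on the register at $\bx+\bz-\bz^-$ by
\[
\vartheta'(s)\big(|\bz,\chi(\cdot-s)\ket\bra\varnothing|+\text{h.c.}\big).
\]
We sum over $\bx$ and $\bz\ne0$. Different labels are orthogonal, so this is a bounded interaction of finite range.

Let $\varphi$ be the state with $o$ at the origin and all other registers empty. Then $\varphi_t$ is a sum over finite sets $\Lambda\ni0$ that contain the parents of their nonzero elements. In the term corresponding to $\Lambda$, each $\bz\in\Lambda$ carries the label $\bz$, all other sites are empty, and the wave function of the clocks is
\[
\chi(s_0-t)\prod_{\bz\in\Lambda\setminus0}\big(-i\sin\vartheta(s_{\bz^-})\big)\chi(s_\bz-s_{\bz^-})\prod_{\bz\notin\Lambda,\ \bz^-\in\Lambda}\cos\vartheta(s_{\bz^-}).
\]
To check the Schr\"odinger equation, note that $\partial_t+\sum_\bz\partial_{s_\bz}$ acts only on the sines and cosines. If $\vartheta'(s_{\bz^-})\ne0$ and $\bz\in\Lambda$, then $s_\bz<0$. In this case $\bz$ has no children in $\Lambda$, and the cosines belonging to its children equal $1$. Hence the derivative of each sine or cosine is exactly $-i$ times the interaction term that creates or removes the corresponding register.

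On the support of the wave function,
\[
t-2(|\bz|_\infty+1)<s_\bz<t-(|\bz|_\infty+1).
\]
So only finitely many sets $\Lambda$ contribute at each time. For $t\ge2|\bz|_\infty+1$ every contributing set contains $\bz$, since otherwise one of the cosines vanishes. This gives (i). Finally, $\bra o|$ selects readings $s_0<0$, for which $\Lambda=\{0\}$. Hence (ii) holds with $u(t)=\int\overline{\chi(s)}\chi(s-t)ds$ and $\rho=|\hat\chi|^2/2\pi$.

\end{document}
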